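\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,microtype,paralist,tikz}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{\textbf{A Short Proof that Planar Graphs have\\ Bounded Queue-Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood that planar graphs have bounded queue-number. The vertex ordering is read off from a walk around a breadth-first search tree, and the only consequence of planarity that we use is that the non-tree edges do not cross along this walk. Sperner's Lemma, treewidth and product structure play no role. The proof gives 30 queues. A suitable choice of tree reduces this to 19, and to 10 for bipartite planar graphs. The best previous bounds were 33 and 22.
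\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{Introduction}

How many queues does it take to process a planar graph? Suppose that we visit the vertices one at a time, storing each edge when we reach its first endpoint and retrieving it at its second. Two edges can share a first-in first-out queue unless one is stored before the other and retrieved after it.

Formally, let $\prec$ be a linear ordering of the vertices of a finite simple graph $G$. Edges $vw$ and $xy$ \emph{nest} if $v\prec x\prec y\prec w$, and a \emph{queue} is a set of edges no two of which nest. The \emph{queue-number} of $G$ is the least $k$ such that, for some ordering, $E(G)$ is the union of $k$ queues. This parameter goes back to Heath, Leighton and Rosenberg~\cite{HLR92,HR92}, who conjectured in 1992 that it is bounded on planar graphs.

For $n$-vertex planar graphs, Di Battista, Frati and Pach~\cite{DFP13} obtained an $O(\log^2 n)$ bound, which Dujmovi\'c~\cite{Duj15} lowered to $O(\log n)$. Bekos et al.~\cite{BFGMMRU19} settled the case of bounded degree. The full conjecture was proved in 2019 by Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW20}, with 49 queues. Bekos, Gronemann and Raftopoulou~\cite{BGR23} stated a bound of 42, but Pupyrev~\cite{PupGap} found a gap in their argument. A preprint of F\"orster~\cite{Forster24} states a bound of 38. Most recently, Pupyrev~\cite{Pup33} obtained 33, and 22 for bipartite planar graphs.

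All of these arguments for a constant bound on planar graphs have three stages. First, the graph is triangulated and cut up recursively with a form of Sperner's Lemma, so that the quotient has bounded treewidth. This is the product structure theorem. Second, the quotient is laid out, using the theory of queue layouts for bounded treewidth~\cite{DMW05,Wiechert17,ABGKP20}. Third, that layout is lifted to the original graph. The improvements on 49 come from finer versions of these stages.

\subsection{Main Results}

Our main contribution is a direct proof of the theorem of Dujmovi\'c et al., with an explicit vertex ordering.

\begin{theorem}
\label{Planar}
Every planar graph has queue-number at most $30$.
\end{theorem}

The proof occupies Sections~\ref{Tools}--\ref{Types} and relies on no earlier result about queue layouts or graph structure. It starts from an arbitrary plane drawing and an arbitrary breadth-first search tree. By choosing the tree and counting more carefully, we get the following from the same construction.

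\begin{theorem}
\label{Nineteen}
Every planar graph has queue-number at most $19$. Every bipartite planar graph has queue-number at most $10$.
\end{theorem}

As a by-product, the reduction from surfaces to the plane in~\cite{DJMMUW20} now gives $4g+19$ queues for Euler genus $g$. We do not reprove the product structure theorem, nor the extension in~\cite{DJMMUW20} to all proper minor-closed classes.

\subsection{Outline}

Walking around a spanning tree turns each vertex into an interval of a line, and turns the non-tree edges into non-crossing chords. The \emph{piece} of a vertex $x$ consists of $x$ and those descendants whose own subtree sends a chord out of the subtree of $x$. Delete the piece of the root and repeat in each remaining subtree. This partitions the graph. A piece is adjacent only to its parent piece, its child pieces and its sibling pieces, and the adjacencies between siblings do not cross. We order the vertices by layer, then by piece, and within a piece we work outwards from the point where the left-going chords give way to the right-going ones. The edges then fall into ten types, each needing three queues.

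Several ingredients are borrowed. Ordering layer by layer, at the cost of a factor of three, is as in~\cite{Wood05,DJMMUW20}. The planar order of a breadth-first search tree is used in~\cite{BFGMMRU19}. Grouping vertices by the subtree they hang from also underlies the Sperner colourings in~\cite{PS19,DJMMUW20}. Listing the parts of a tree-like partition breadth-first comes from~\cite{DMW05,Wiechert17}, and doing so with an outerplanar layout inside each group of siblings follows the treatment of planar 3-trees by Alam et al.~\cite{ABGKP20}. Pupyrev~\cite{Pup33} also exploits orderings that are compatible with the embedding. To our knowledge, the partition into pieces and the ordering within a piece are new.

Section~\ref{Tools} sets up the tools, and Section~\ref{Proof} proves Theorems~\ref{Planar} and~\ref{Nineteen}. Section~\ref{Genus} records the consequence for surfaces, and Section~\ref{Open} poses two questions.

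%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tools}
\label{Tools}

\subsection{Layerings}

Let $G$ be a connected graph with a root $r$, and let $\ell(v)$ be the distance from $r$ to $v$. The sets $V_i:=\{v:\ell(v)=i\}$ are the \emph{layers} of a \emph{BFS layering}. A \emph{BFS tree} joins each vertex other than $r$ to one neighbour in the previous layer. A vertex ordering $\prec$ is \emph{layered} if $\ell(u)<\ell(v)$ implies $u\prec v$.

The \emph{step} of an oriented edge $(u,v)$ is $\ell(v)-\ell(u)\in\{-1,0,1\}$. Two oriented edges $(u,v)$ and $(u',v')$ are \emph{parallel} if $\ell(u)=\ell(u')$ and $\ell(v)=\ell(v')$. A set of oriented edges is \emph{monotone} if $v\prec v'$ implies $u\preceq u'$ for all parallel edges $(u,v)$ and $(u',v')$ in the set.

\begin{lemma}
\label{Monotone}
With respect to a layered ordering, the edges of a given step in a monotone set form a queue.
\end{lemma}

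\begin{proof}
Any two nested oriented edges can be named $(u,v)$ and $(u',v')$ so that $v\prec v'$ and $u'\prec u$: let the outer edge be $(u',v')$ if it points forwards, and $(u,v)$ otherwise. Then $\ell(v)\leq\ell(v')$ and $\ell(u')\leq\ell(u)$. If the steps are equal then the edges are parallel, which contradicts monotonicity.
\end{proof}

\subsection{Walking Around a Tree}

Let $T$ be a BFS tree of a connected plane graph $G$, rooted at $r$. Write $T_v$ for the set consisting of $v$ and its descendants. The edges of $G$ outside $T$ are called \emph{chords}.

Thicken $T$ to a thin closed disc. Each chord meets the boundary circle in two points, one next to each of its endpoints. These points are its \emph{ends}. Cut the circle at some other point next to $r$, and straighten it into a closed interval $I_r$ of the real line. For $v\neq r$, let $I_v$ be the closed subinterval that runs around $T_v$, from one side of the edge joining $v$ to its parent to the other side. Then:
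\begin{compactenum}[(W1)]
\item If $v\in T_u$ then $I_v\subseteq I_u$, and if $T_u\cap T_v=\emptyset$ then $I_u\cap I_v=\emptyset$. In particular, the intervals of the vertices in one layer are pairwise disjoint.
\item The end at $v$ of a chord lies in $I_u$ if and only if $v\in T_u$.
\item No two chords \emph{cross}; that is, their ends do not alternate along the line.
\end{compactenum}
Property (W3) holds because, on the sphere, the chords are disjoint curves in the complementary disc. We use the drawing only through these properties.

\subsection{Non-Crossing Graphs}

Let $H$ be a graph whose vertices are arranged from left to right by an ordering $<$, and write each edge as $yz$ with $y<z$. Say $H$ is \emph{non-crossing} if it has no edges $yz$ and $y'z'$ with $y<y'<z<z'$. An edge $yz$ \emph{covers} a different edge $y'z'$ if $y\leq y'<z'\leq z$.

Non-crossing graphs are outerplanar, so they have queue-number at most 2~\cite{HLR92}. We need a layout that also respects covering. The names used in the next proof mimic the two continued fraction expansions of a vertex of the Farey triangulation (see~\cite{Hatcher22}), but no knowledge of these is needed.

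\begin{lemma}
\label{NonCrossing}
Every non-crossing graph $H$ has a vertex ordering $\sqsubset$, an edge ordering, and an edge colouring with four colours, such that:
\begin{compactenum}[(a)]
\item each edge comes before all the edges that it covers, and
\item if $yz$ comes before $y'z'$ and they have the same colour, then $y\sqsubseteq y'$ and $z\sqsubseteq z'$.
\end{compactenum}
\end{lemma}

\begin{proof}
Add a dummy vertex at the far right, and add edges as long as the graph stays non-crossing. The result is a triangulated polygon or a single edge. It can be grown from the edge joining its two extreme vertices by repeatedly \emph{splitting} an edge $yz$, which means adding a vertex $w$ with $y<w<z$ and the edges $yw$ and $wz$. No edge is split twice, and an edge covers exactly the edges descended from it.

A \emph{word} is a finite sequence of positive integers, and $(\alpha,j)$ denotes the word $\alpha$ followed by $j$. Order words by length, and words of equal length lexicographically. We use words to name the vertices and label the edges, maintaining the following invariant.
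\begin{compactitem}
\item[$(\star)$] An edge labelled $(\alpha,j)$ joins a vertex named $\alpha$ to a vertex named $(\alpha,j)$. Of these two names, the one of even length belongs to the left endpoint.
\end{compactitem}
Name the leftmost vertex by the empty word, name the dummy $(1)$, and label the edge between them $(1)$. When an edge labelled $(\alpha,j)$ is split by $w$, give $w$ the two names
\[
(\alpha,j+1)\qquad\text{and}\qquad(\alpha,j,1).
\]
The first also labels the new edge from $w$ to the vertex named $\alpha$, and the second labels the new edge from $w$ to the vertex named $(\alpha,j)$. This preserves $(\star)$. A new label determines the label that was split, so no word labels two edges or names two vertices.

Order the edges by label. Labels increase under splitting, so (a) holds. Each vertex of $H$ has exactly one name of even length, and we let $\sqsubset$ be the order of these names. Colour an edge $yz$ of $H$ by two bits: the parity of the length of its label, and whether the odd-length name of $z$ ends in $1$.

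Suppose that $yz$ and $y'z'$ have the same colour, and that their labels $(\alpha,j)$ and $(\alpha',j')$ occur in this order. Then $\alpha$ is no later than $\alpha'$. Since the parities agree, $(\star)$ shows that $y\sqsubseteq y'$, and that the odd-length name of $z$ is no later than that of $z'$. By the second bit, the even-length names of $z$ and $z'$ arise from these by the same one of the two rules $(\beta,i,1)\mapsto(\beta,i+1)$ and $(\beta,i+1)\mapsto(\beta,i,1)$. Each rule preserves order, so $z\sqsubseteq z'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Planar}: Planar Graphs}
\label{Proof}

The theorem follows from the next lemma.

\begin{lemma}
\label{Ten}
For every BFS layering of a connected planar graph $G$, there is a layered ordering of $V(G)$ and an orientation of $E(G)$ such that $E(G)$ is the union of ten monotone sets.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Planar} assuming Lemma~\ref{Ten}]
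Components can be placed one after another, so assume that the graph is connected. By Lemma~\ref{Monotone}, each of the ten sets is the union of three queues.
\end{proof}

To prove Lemma~\ref{Ten}, fix a plane drawing of $G$, a BFS tree $T$ for the given layering, and the intervals $I_v$.

\subsection{The Vertex Ordering}

Let $x$ be a vertex. An \emph{exit} of $x$ is an end in $I_x$ of a chord whose other end is outside $I_x$. It is a \emph{left} or \emph{right} exit according to where that other end lies. By (W3), all left exits lie to the left of all right exits. The \emph{marks} of $x$ are its exits and the two boundary points of $I_x$. The \emph{centre} $m_x$ is the rightmost left exit, or the left boundary point of $I_x$ if there is no left exit.

Order the marks of $x$ as in Figure~\ref{Marks}: first $m_x$, then the marks to its right, moving outwards, and then the marks to its left, moving outwards. For marks, \emph{earlier} and \emph{later} refer to this order. We regard $m_x$ as lying on both \emph{sides} of the centre. For a mark $q\neq m_x$, let $q^-$ be the mark next to $q$ in the direction of $m_x$.

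\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[gray] (-2,0)--(10.5,0);
\draw[very thick] (0,0)--(9,0);
\draw (1.5,0) arc[start angle=0,end angle=180,x radius=1,y radius=0.35];
\draw (3,0) arc[start angle=0,end angle=180,x radius=2,y radius=0.7];
\draw (4.5,0) arc[start angle=0,end angle=180,x radius=3,y radius=1.05];
\draw (7.5,0) arc[start angle=180,end angle=0,x radius=1,y radius=0.35];
\draw (6,0) arc[start angle=180,end angle=0,x radius=2,y radius=0.7];
\foreach \p/\n in {4.5/1,6/2,7.5/3,9/4,3/5,1.5/6,0/7}
  {\fill (\p,0) circle (2.2pt); \node[below=3pt] at (\p,0) {$\n$};}
\node[above right] at (4.5,0) {$m_x$};
\end{tikzpicture}
\caption{The interval $I_x$ (bold), the chords leaving it, and the order of the marks of $x$.}
\label{Marks}
\end{figure}

Define
\[
B_x:=\{v\in T_x : I_v \text{ contains a mark of } x\}.
\]
Give each $v\in T_x$ an \emph{address} $a_x(v)$ as follows. If $v\in B_x$, then $a_x(v)$ is the earliest mark of $x$ in $I_v$. Otherwise $I_v$ lies between two neighbouring marks of $x$, and $a_x(v)$ is the later of the two.

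By (W1), $B_x$ spans a subtree of $T$ containing $x$. The rest of $T_x$ is a disjoint union of sets $T_y$, where $y\notin B_x$ has its parent in $B_x$. Call these vertices $y$ the \emph{successors} of $x$. Every vertex of $T_y$ has address $a_x(y)$. The \emph{heads} are $r$, the successors of $r$, their successors, and so on. The sets $B_x$, where $x$ is a head, are the \emph{pieces}. They partition $V(G)$.

A \emph{family} is the set of all successors of one head that have one given address. The \emph{graph} of a family joins two members $y$ and $z$ if some chord joins $T_y$ to $T_z$. The intervals of the members are disjoint, and by (W2) and (W3) this graph is non-crossing in their left-to-right order. Apply Lemma~\ref{NonCrossing} to it.

Now list the heads breadth-first. Start with $r$ and work through the list. On reaching $x$, append the families of successors of $x$ in order of address, each family in its ordering $\sqsubset$. Finally, define $\prec$ by sorting the vertices of $G$
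\begin{compactenum}[(1)]
\item by layer,
\item within a layer, by piece, following the list of heads, and
\item within a layer of a piece $B_x$, by the address $a_x$.
\end{compactenum}
There are no ties, since $a_x(v)\in I_v$ for $v\in B_x$ and the intervals in a layer are disjoint.

We need two facts about the marks of a head $x$.

\begin{claim}
\label{Adjacent}
Let $u,v\in T_x$ be adjacent.
\begin{compactenum}[(a)]
\item No mark of $x$ lies strictly between $I_u$ and $I_v$.
\item If $a_x(u)$ is earlier than $q:=a_x(v)$, then $q^-\in I_u$. In particular, $u\in B_x$.
\end{compactenum}
\end{claim}

\begin{proof}
If $uv$ is a tree edge, then one of $I_u$ and $I_v$ contains the other. If $uv$ is a chord, then a mark between $I_u$ and $I_v$ would be an exit whose chord crosses $uv$. This proves (a).

For (b), say $q$ is to the right of $m_x$; the other case is its mirror image. By the definition of address, $I_v$ lies to the right of $q^-$. So $I_u$ does not lie to the left of $q^-$, by (a). Nor does $I_u$ lie to the right of $q^-$, for then $a_x(u)$ would be $q$ or a mark further right.
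\end{proof}

\begin{claim}
\label{Outwards}
Let $u,u'\in B_x$ be in the same layer. Let $p\in I_u$ and $p'\in I_{u'}$ be marks of $x$ on the same side of the centre, with $p$ no further from $m_x$ than $p'$. Then $u\preceq u'$.
\end{claim}

\begin{proof}
If $u\neq u'$ then $p\notin I_{u'}$, so $I_{u'}$ lies beyond $p$ as seen from $m_x$. Thus $a_x(u')$ is later than $p$, whereas $a_x(u)$ is no later than $p$.
\end{proof}

\subsection{The Ten Types of Edges}
\label{Types}

The \emph{owner} of an edge $e$ is the deepest head $x$ such that $T_x$ contains both endpoints of $e$. Suppose that an endpoint $v$ is not in $B_x$. Then $v\in T_y$ for some successor $y$ of $x$, and the other endpoint is outside $T_y$. Either $v=y$, or $e$ is a chord whose end at $v$ is an exit of $y$. In both cases $v\in B_y$. Call $e$ an \emph{inner}, \emph{mixed} or \emph{sibling} edge if respectively two, one or none of its endpoints are in $B_x$.

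Orient each inner or mixed edge as $(u,v)$ so that $u\in B_x$ and $a_x(u)$ is no later than $a_x(v)$. This is possible for mixed edges by Claim~\ref{Adjacent}(b). The edge is \emph{tied} if $a_x(u)=a_x(v)$. Otherwise it is \emph{right} or \emph{left}, according to the side of $m_x$ on which $a_x(v)$ lies. This gives three types of inner edges and three types of mixed edges.

The endpoints of a sibling edge have the same address, again by Claim~\ref{Adjacent}(b). So a sibling edge is a chord from $u\in B_y$ to $v\in B_z$, where $y$ and $z$ belong to one family and $I_y$ is to the left of $I_z$. Orient it as $(u,v)$, and let its type be the colour of $yz$ in the graph of that family. This gives four more types.

\begin{claim}
\label{InnerMixed}
The inner or mixed edges of any one type form a monotone set.
\end{claim}

\begin{proof}
Let $(u,v)$ and $(u',v')$ be parallel edges of this type, with owners $x$ and $x'$, such that $v\prec v'$. Then $u\in B_x$ and $u'\in B_{x'}$. The vertices $v$ and $v'$ lie in $B_x$ and $B_{x'}$ if the edges are inner, and in the pieces of successors of $x$ and $x'$ if they are mixed. Either way, the definition of $\prec$ leaves two possibilities. The first is that $x$ is listed before $x'$, in which case $u\prec u'$.

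The second is that $x=x'$ and $q:=a_x(v)$ is no later than $q':=a_x(v')$. If the edges are tied, then $q$ and $q'$ are the addresses of $u$ and $u'$, so $u\preceq u'$. Otherwise $q$ and $q'$ are on the same side of the centre, and Claim~\ref{Adjacent}(b) gives $q^-\in I_u$ and $(q')^-\in I_{u'}$. Now $u\preceq u'$ by Claim~\ref{Outwards}.
\end{proof}

\begin{claim}
\label{Sibling}
The sibling edges of any one type form a monotone set.
\end{claim}

\begin{proof}
Let $(u,v)$ and $(u',v')$ be distinct parallel edges of this type, running from $B_y$ to $B_z$ and from $B_{y'}$ to $B_{z'}$. We show that, after possibly exchanging the two edges, $u\preceq u'$ and $v\preceq v'$. This is clear if they come from different families, since each family is consecutive in the list of heads. So assume that they come from the same family.

Say one chord \emph{encloses} another if the ends of the second lie between the ends of the first. If $yz=y'z'$, then by (W3) we may assume that $uv$ encloses $u'v'$. Otherwise, we may assume that $yz$ comes before $y'z'$ in the edge ordering of Lemma~\ref{NonCrossing}. In both cases $y\sqsubseteq y'$ and $z\sqsubseteq z'$, and $y'z'$ does not cover $yz$.

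If $y\neq y'$ then $u\prec u'$. Suppose that $y=y'$. Then $I_{z'}$ is not to the right of $I_z$, so $uv$ encloses $u'v'$ by (W3). The left ends of these chords are right exits of $y$, and that of $uv$ is closer to $m_y$. Hence $u\preceq u'$ by Claim~\ref{Outwards}.

Similarly, if $z\neq z'$ then $v\prec v'$. If $z=z'$, then $I_{y'}$ is not to the left of $I_y$, so again $uv$ encloses $u'v'$. Their right ends are left exits of $z$, and that of $uv$ is closer to $m_z$. Hence $v\preceq v'$ by Claim~\ref{Outwards}.
\end{proof}

Claims~\ref{InnerMixed} and~\ref{Sibling} complete the proof of Lemma~\ref{Ten}, and with it the proof of Theorem~\ref{Planar}.

\subsection{Reducing the Bound}

A bipartite graph has no edge within a layer, so Theorem~\ref{Nineteen} follows from the next lemma. The tree in its proof is a left-aligned BFS tree, as used by Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ22} for twin-width.

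\begin{lemma}
\label{Refined}
For every BFS layering of a connected planar graph, there is a layered ordering in which the edges within layers form $9$ queues and the edges between layers form $10$ queues.
\end{lemma}

\begin{proof}
Obtain $T$ by a breadth-first search in which each vertex scans its edges in clockwise order, starting from the edge to its parent. At $r$, start the scan where the circle will be cut. Walk around $T$ in the direction that visits the children of each vertex in their order of discovery. By induction, each layer is discovered in the left-to-right order of its intervals. The parent of a vertex is its first-discovered neighbour in the previous layer. Therefore:
\begin{compactitem}
\item[(W4)] If $st$ is an edge with $\ell(t)=\ell(s)+1$, then $I_t$ lies inside $I_s$ or to the left of $I_s$.
\end{compactitem}
Construct $\prec$ and the ten types from this tree. The intervals of the endpoints of a tied inner edge share a mark, so such an edge has non-zero step. By Lemma~\ref{Monotone}, the edges within layers form nine queues. The edges between layers fall into four groups, which take $4+3+1+2=10$ queues.

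\smallskip
\textbf{Sibling edges:} These are oriented from left to right, so by (W4) none has step $1$. Those of step $-1$ form four queues.

\smallskip
\textbf{Mixed edges of step $1$:} These form three queues.

\smallskip
\textbf{Mixed edges of step $-1$:} Let $(u,v)$ be such an edge, with owner $x$, and let $q:=a_x(v)$. Since $I_u$ contains a mark of $x$ and $I_v$ does not, (W4) places $I_u$ to the left of $I_v$. If $q$ is to the right of $m_x$, then $q$ is to the right of $I_v$, so $q\notin I_u$ and the edge is a right edge. If $q$ is to the left of $m_x$, then $q^-$ is to the right of $I_v$, so $q^-\notin I_u$ and the edge is tied, by Claim~\ref{Adjacent}(b).

Each of these two sorts of edges is monotone by Claim~\ref{InnerMixed}, and so is their union. Indeed, edges with different owners are handled as in that claim. For a common owner, both addresses of an edge of the first sort are earlier than the address of an edge of the second sort. So one queue suffices.

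\smallskip
\textbf{Inner edges:} Reorient these edges to have step $1$. By Claim~\ref{Adjacent}(b), the intervals of the two endpoints of an inner edge contain marks of its owner on a common side of the centre. Split the edges into two sets by choosing such a side for each. We show that both sets are monotone, which gives two queues.

Parallel edges in different pieces satisfy the monotonicity condition, so consider one piece $B_x$. Among the vertices of $B_x$ in one layer whose intervals contain a mark on the right side, $\prec$ is the left-to-right order, by Claim~\ref{Outwards}. For the left side it is the right-to-left order. So a violation yields parallel edges $(s,t)$ and $(s',t')$ in $B_x$ with $I_s$ to the left of $I_{s'}$ and $I_{t'}$ to the left of $I_t$. By (W4), $I_t$ is also to the left of $I_{s'}$. Thus $I_t$, which contains a mark, lies strictly between $I_{t'}$ and $I_{s'}$. This contradicts Claim~\ref{Adjacent}(a).
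\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded-Genus Graphs}
\label{Genus}

This section is not needed for the results above. It inserts our planar bound into the argument of Dujmovi\'c et al.~\cite[Section~5]{DJMMUW20}, and it rests on the following lemma of theirs.

\begin{lemma}[\cite{DJMMUW20}]
\label{Cut}
Let $(V_0,V_1,\dots)$ be a BFS layering of a connected graph $G$ of Euler genus $g$. There is a set $Z\subseteq V(G)$ with at most $2g$ vertices in each layer, and a connected planar supergraph $G^+$ of $G-Z$ with a BFS layering $(W_0,W_1,\dots)$, such that $V_i\setminus Z\subseteq W_i$ for all $i$.
\end{lemma}

\begin{theorem}
Every graph of Euler genus $g$ has queue-number at most $4g+19$.
\end{theorem}

\begin{proof}
Assume that the graph $G$ is connected. Apply Lemma~\ref{Refined} to $G^+$, restrict the layout to $G-Z$, and insert each vertex of $Z$ anywhere in its layer. Split $Z$ into $4g$ sets, each having at most one vertex in any two consecutive layers. The four endpoints of two nested edges lie in two consecutive layers, so the edges incident with any one of these sets form a queue.
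\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open Problems}
\label{Open}

\begin{enumerate}
\item The largest queue-number of a planar graph is now known to lie between $4$~\cite{ABGKP20} and $19$. Where in this range is it? Each colour saved in Lemma~\ref{NonCrossing} would save two queues in Lemma~\ref{Refined}.

\item The set $B_x$ makes sense for a rooted spanning tree of any graph: it consists of $x$ and those $v\in T_x$ for which a non-tree edge joins $T_v$ to a vertex outside $T_x$. Can these pieces be used to bound the queue-number of $K_t$-minor-free graphs without the graph minor structure theorem? Such a proof was asked for in~\cite{DJMMUW20}.
\end{enumerate}

\end{document}
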